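\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LC}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bfseries Weighted averages and zeros of entire functions with arithmetic coefficients}
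\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zeros of entire functions $\sum\xi(n)a(n)z^n$, with $a$ a regular weight, by treating their values as averages of $\xi$ with quickly growing weights. Our main result says that, for bounded integer-valued $\xi$, the zeros are equidistributed on a local scale unless $\xi$ obeys a short linear recurrence on a long interval. As a special case, if $\mu$ is the M\"obius function, then $\sum\mu(n)z^n/n!$ has $\vartheta r/2\pi+O(r^{2/3}\log^2r)$ zeros in any sector of radius $r$ and angle $\vartheta$ with vertex at $0$. Benatar, Borichev and Sodin had obtained this asymptotic with error $o(r)$, assuming the binary Chowla conjecture. Our proof is unconditional and applies to weights of every finite positive order. We also determine exactly which finitely valued sequences $\xi$ produce angularly equidistributed zeros.
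\end{abstract}

\section{Introduction}

A long-standing theme in the theory of entire functions is the way in which a bounded sequence $\xi$ governs the zeros of
\begin{equation}\label{eq:exp}
F(z)=\sum_{n\geq0}\xi(n)\frac{z^n}{n!}.
\end{equation}
Put $e(\theta)=e^{2\pi i\theta}$ and $\T=\R/\Z$. For an arc $J\subseteq\T$ of length $|J|$, let $n_F(r_1,r_2;J)$ count, with multiplicity, the zeros $te(\theta)$ of $F$ with $r_1<t\leq r_2$ and $\theta\in J$. Write $n_F(r;J)=n_F(0,r;J)$. When $\xi$ is sufficiently irregular, one expects
\begin{equation}\label{eq:equi}
n_F(r;J)=|J|\,r+o(r)\quad\text{for every arc }J.
\end{equation}
Results of this type go back to Littlewood and Offord \cite{LO} for random signs. They were proved for $\xi(n)=e(\alpha n^2)$ with $\alpha$ irrational by Eremenko and Ostrovskii \cite{EO}, and for more general phases and stationary sequences by Borichev, Nishry and Sodin \cite{BNS}. These results were unified by a criterion in terms of Ces\`aro averages.

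\begin{theorem}[\cite{BBS1}]\label{thm:BBS}
Let $\xi$ be bounded. Suppose that the limits
\begin{equation}\label{eq:corr}
\lim_{N\to\infty}\frac1N\sum_{n\leq N}\xi(n+h)\overline{\xi(n)}
\end{equation}
exist for all $h$, and are the Fourier coefficients of a measure whose support is $\T$. Then \eqref{eq:equi} holds.
\end{theorem}

For the M\"obius function $\mu$, Benatar, Borichev and Sodin deduced \eqref{eq:equi} from the binary Chowla conjecture, which asserts that the limits \eqref{eq:corr} vanish for $h\neq0$. They left the unconditional statement open. In \cite{BBS2} they went on to prove equidistribution on local scales, for general smooth weights in place of $1/n!$, under quantitative hypotheses on the correlations. Their examples include random multiplicative functions, the indicator of the squarefree integers, and the Thue--Morse and Rudin--Shapiro sequences. We know of no correlation estimates for $\mu$ that would give a power saving by that method.

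In this paper we settle the M\"obius case, with a power saving, and without using correlations at all. The next example shows that Ces\`aro averages miss part of what determines the zeros.

\begin{example}
For each of the following sequences, all of the limits \eqref{eq:corr} equal $1$.
\begin{itemize}
\item For $\xi(n)=1$, the function $F(z)=e^z$ has no zeros.
\item For $\xi(n)=(-1)^{\lfloor\sqrt n\rfloor}$, the zeros of $F$ satisfy \eqref{eq:equi}, by Corollary \ref{cor:global} below.
\end{itemize}
\end{example}

Our point of view resembles that of Bergelson and Reilly \cite{BR}. They show that averages with quickly growing weights retain information that Ces\`aro averages lose, because they describe a sequence on short intervals \cite[Theorem 2.1]{BR}. To prove that such averages cannot tend to zero, they pass to averages of Gaussian shape and rule out cancellation there \cite[Section 3.2]{BR}. Now $e^{-r}F(re(\theta))$ is an average of $\xi(n)e(n\theta)$ whose weights live on a window of length about $\sqrt r$, as do the averages with we§ight $W(n)=e^{\sqrt n}$ in \cite{BR}. The zeros can be irregular only if these averages are extremely small on a whole region. We will pass to Gaussian averages with exponential accuracy, and rule out such cancellation by integrality.

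To formulate our results we need a class of weights.

\begin{definition}
A function $\psi$ is \emph{admissible} if it is holomorphic near the half-plane $\Re t\geq0$, real on $[0,\infty)$, and there is $K\geq1$ such that
\begin{equation}\label{eq:adm}
|\psi''(t)|\leq\frac{K}{1+|t|}\quad(\Re t\geq0),\qquad \psi''(t)\geq\frac1{K(1+t)}\quad(t\geq0).
\end{equation}
Given such a $\psi$ and a bounded sequence $(\xi(n))_{n\geq0}$, we put
\begin{equation}\label{eq:F}
F(z)=\sum_{n\geq0}\xi(n)e^{-\psi(n)}z^n.
\end{equation}
For large $r$ we define $\nu(r)$ by $\psi'(\nu(r))=\log r$.
\end{definition}

For instance, $\kappa\log\Gamma(1+t)$ and $\log\Gamma(1+\kappa t)$ are admissible for every $\kappa>0$. The series \eqref{eq:exp} corresponds to $\psi(t)=\log\Gamma(1+t)$, for which $\nu(r)=r+O(1)$. Throughout, $\psi$ is admissible, $F$ is given by \eqref{eq:F}, and constants may depend on $\psi$ and $\xi$.

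\begin{definition}
The zeros of $F$ are \emph{equidistributed at scale $\delta(N)$} if, for all large $r$, all $r\leq r_1<r_2\leq2r$ and all arcs $J$,
\begin{equation}\label{eq:local}
n_F(r_1,r_2;J)=|J|\big(\nu(r_2)-\nu(r_1)\big)+O\Big(N\delta\Big(\log\frac{r_2}{r_1}+|J|+\delta\Big)\Big),
\end{equation}
where $N=\nu(r)$ and $\delta=\delta(N)$.
\end{definition}

The main term in \eqref{eq:local} dominates as soon as $\log(r_2/r_1)$ and $|J|$ are both much larger than $\delta$.

\begin{maintheorem}\label{thm:A}
Let $\psi$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item If $\xi$ is the M\"obius function, then the zeros of $F$ are equidistributed at scale $N^{-1/3}\log^2N$. In particular, $F(z)=\sum_{n\geq1}\mu(n)z^n/n!$ satisfies
\[
n_F(r;J)=|J|\,r+O\big(r^{2/3}\log^2r\big)
\]
uniformly in $J$.
\item If $\xi$ is the Liouville function, or any completely multiplicative function $\N\to\{-1,1\}$ other than the constant $1$, then the zeros of $F$ are equidistributed at scale $N^{-1/5}\log N$.
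\end{enumerate}
\end{maintheorem}

Theorem \ref{thm:A} is a special case of a general criterion, which requires one more notion. An \emph{exponential polynomial} is a sequence on $\Z$ of the form
\[
\eta(n)=\sum_{\alpha\in S}Q_\alpha(n)\alpha^n,
\]
where $S\subset\C\setminus\{0\}$ is finite and the $Q_\alpha$ are nonzero polynomials. Its \emph{order} is $\sum_{\alpha\in S}(1+\deg Q_\alpha)$. We will use the following standard facts.
\begin{itemize}
\item The representation is unique. A sequence on $\Z$ is an exponential polynomial of order at most $m$ if and only if it satisfies a recurrence $\sum_{k=0}^mP_k\eta(n+k)=0$ with constant coefficients, not all zero.
\item An exponential polynomial of order at most $m$ that vanishes at $m$ consecutive integers vanishes identically.
\item Order is subadditive under sums and submultiplicative under products. It does not increase when $\eta(n)$ is replaced by $\eta(an)$ with $a\in\N$.
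\end{itemize}

\begin{definition}
For an interval $I\subset[0,\infty)$, the \emph{linear complexity} $\LC(\xi,I)$ is the least order of an exponential polynomial that agrees with $\xi$ on $I\cap\Z$.
\end{definition}

By polynomial interpolation, $\LC(\xi,I)\leq|I|+1$. Here is our main result.

\begin{maintheorem}\label{thm:B}
Let $\psi$ be admissible and let $\xi$ be bounded and integer-valued. There is a constant $C$ with the following property. Let $N=\nu(r)\geq C$ and let $q\geq C$ be an integer. Suppose that
\begin{equation}\label{eq:hyp}
\LC(\xi,I)\geq Cq^2\log N\quad\text{for every interval }I\subseteq[N/C,CN]\text{ of length }N/(Cq).
\end{equation}
Then \eqref{eq:local} holds with $\delta=1/q$, for all $r\leq r_1<r_2\leq2r$ and all arcs $J$.
\end{maintheorem}

On the global scale, integrality is not needed and we obtain a characterization.

\begin{maintheorem}\label{thm:C}
Let $\psi$ be admissible. Let $\xi$ take finitely many complex values, not all zero. The following are equivalent.
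\begin{enumerate}[label=(\arabic*)]
\item $n_F(r;J)=|J|\,\nu(r)+o(\nu(r))$ for every arc $J$.
\item $n_F(r;\T)=\nu(r)+o(\nu(r))$.
\item There are no $p\in\N$ and $\varepsilon>0$ such that $\xi$ has period $p$ on $[N,(1+\varepsilon)N]$ for arbitrarily large $N$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Our proofs borrow from the following sources.
\begin{itemize}
\item Deducing local equidistribution from lower bounds for $|F|$ at a dense set of points is the approach of \cite{BBS2}.
\item Forcing integer Hankel determinants to vanish is the classical route to the theorem of P\'olya and Carlson \cite{Carlson,Polya}. Theorem \ref{thm:PC} is a version for a finite window. A related lower bound for polynomials on short arcs is due to Borwein and Erd\'elyi \cite{BE}.
\item The implication $(3)\Rightarrow(1)$ in Theorem \ref{thm:C} adapts Szeg\H{o}'s argument \cite{Szego} on power series with finitely many distinct coefficients. That argument has been applied to right limits in \cite{BS} and to stationary processes in \cite{BSW}.
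\end{itemize}
\end{remark}

\begin{remark}
We do not claim that the exponents in Theorem \ref{thm:A} are optimal. For independent random signs the scale is $N^{-1/2}$ up to logarithms \cite{BBS2}, while \eqref{eq:hyp} can hold only when $q^3\log N=O(N)$. Also, Theorem \ref{thm:B} needs holomorphic weights and integer multipliers, neither of which is required in \cite{BBS2}.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:app} derives Theorem \ref{thm:A} and further applications from Theorems \ref{thm:B} and \ref{thm:C}. Section \ref{sec:weights} compares the weighted averages defined by $F$ with Gaussian averages. Section \ref{sec:prelim} contains the potential theory that turns lower bounds for these averages into counts of zeros. Theorem \ref{thm:B} is proved in Section \ref{sec:PC} and Theorem \ref{thm:C} in Section \ref{sec:szego}.

\section{Corollaries and applications of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:app}

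Differentiating the definition of $\nu$ and using \eqref{eq:adm}, we find that for large $r$
\begin{equation}\label{eq:nu}
\frac{\nu(r)}K\leq\frac{d\nu}{d\log r}=\frac1{\psi''(\nu(r))}\leq2K\nu(r).
\end{equation}
In particular $\nu(r/2)\leq2^{-1/K}\nu(r)$. We may therefore sum \eqref{eq:local} over the annuli $2^{-k-1}r<|z|\leq2^{-k}r$. If the zeros are equidistributed at scale $\delta(N)=N^{-\beta}\log^\gamma N$ with $0<\beta<1$ and $\gamma\geq0$, this gives
\begin{equation}\label{eq:sector}
n_F(r;J)=|J|\,\nu(r)+O\big(\nu(r)\,\delta(\nu(r))\big).
\end{equation}

To apply Theorem \ref{thm:B} we need lower bounds for linear complexity. The first uses only the positions where $\xi$ vanishes.

\begin{lemma}\label{lem:sqfree}
There is an absolute constant $c>0$ with the following property. Let $I\subset[1,\infty)$ be an interval of length $\ell\geq2$. Suppose that $\xi$ vanishes at every integer of $I$ that is not squarefree, but not at every integer of $I$. Then $\LC(\xi,I)\geq c\ell/\log^3\ell$.
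\end{lemma}

\begin{proof}
Let $\eta(n)=\sum_{\alpha\in S}Q_\alpha(n)\alpha^n$ agree with $\xi$ on $I$ and have order $m=\LC(\xi,I)$. Then $S$ is nonempty and $1\leq m\leq\ell+1$. Put $k=\lfloor\log_2m\rfloor+1$ and let $p_1<\dots<p_k$ be the first $k$ primes. Since $p_k^2=O(k^3)$, it suffices to show that $\ell<p_k^2m$.

Suppose instead that $\ell\geq p_k^2m$. For each $i\leq k$, the exponential polynomial
\[
\eta(p_i^2n)=\sum_{\alpha\in S}Q_\alpha(p_i^2n)\big(\alpha^{p_i^2}\big)^n
\]
vanishes at $m$ consecutive integers, and so vanishes identically. Let $G_i$ be the group of roots of unity of order dividing $p_i^2$. By uniqueness of the representation,
\begin{equation}\label{eq:partner}
\text{for each }\alpha\in S\text{ and }i\leq k,\text{ the coset }\alpha G_i\text{ contains a second element of }S.
\end{equation}

\textbf{Claim:} A nonempty set $S$ satisfying \eqref{eq:partner} has at least $2^k$ elements.

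We use induction on $k$, the case $k=0$ being trivial. Choose distinct $\alpha,\beta\in S$ with $\beta/\alpha\in G_k$, and put $G=G_1\cdots G_{k-1}$. The orders of $G$ and $G_k$ are coprime, so $\alpha G$ and $\beta G$ are disjoint. Both $S\cap\alpha G$ and $S\cap\beta G$ are nonempty and satisfy \eqref{eq:partner} with $k-1$ in place of $k$. This proves the claim.

It follows that $m\geq|S|\geq2^k>m$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $\xi:\N\to\{-1,1\}$ be completely multiplicative, with $\xi(p)=-1$ for some prime $p$. For $2\leq\ell\leq X$,
\[
\LC\big(\xi,[X,X+\ell]\big)\geq\min\Big(\sqrt{\ell-1},\ \frac{\ell^2}{20pX}-\frac12\Big).
\]
\end{lemma}

\begin{proof}
Suppose that $\eta$ agrees with $\xi$ on $I=[X,X+\ell]$ and has order $m$ smaller than this minimum. The sequence $\eta^2-1$ has order at most $m^2+1<\ell$ and vanishes on $I$. Hence it vanishes identically, and $\eta(0)=\pm1$.

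Put $a_0=\lceil4X/\ell\rceil\leq5X/\ell$. Since $\xi(pa_0)=-\xi(a_0)$, there is an integer $a\in[a_0,pa_0)$ with $\xi(a+1)=-\xi(a)$. If $an\in[X,X+\ell/2]$, then $n\leq\ell/2$, so $(a+1)n\in I$ and
\[
\eta(an)+\eta((a+1)n)=\big(\xi(a)+\xi(a+1)\big)\xi(n)=0.
\]
This holds for at least $\ell/(2a)-1\geq\ell^2/(10pX)-1>2m$ consecutive $n$. The left side has order at most $2m$, so it vanishes for all $n\in\Z$. Taking $n=0$ gives $\eta(0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} given Theorem \ref{thm:B}]
For (i), take $q=\lfloor N^{1/3}/\log^2N\rfloor$. The intervals in \eqref{eq:hyp} have length of order $N^{2/3}\log^2N$. For large $N$ they contain squarefree integers, because the number of squarefree integers up to $x$ is $6x/\pi^2+O(\sqrt x)$. Lemma \ref{lem:sqfree} gives $\LC(\mu,I)\geq c'N^{2/3}/\log N$, while $q^2\log N\leq N^{2/3}/\log^3N$. So \eqref{eq:hyp} holds for large $N$. The count in sectors follows from \eqref{eq:sector}.

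For (ii), take $q=\lfloor N^{1/5}/\log N\rfloor$. The intervals in \eqref{eq:hyp} now have length of order $N^{4/5}\log N$. Lemma \ref{lem:mult} gives $\LC(\xi,I)\geq c'N^{2/5}$, while $q^2\log N\leq N^{2/5}/\log N$.
\end{proof}

A finitely valued sequence is \emph{linearly recurrent} if there is $D\in\N$ such that, for every $k$, each of its blocks of length $k$ occurs within each of its blocks of length $Dk$. Fixed points of primitive substitutions and their codings have this property \cite{DHS}. Examples are the Thue--Morse, Rudin--Shapiro and Fibonacci sequences.

\begin{corollary}\label{cor:local}
The zeros of $F$ are equidistributed at scale $N^{-1/3}\log^2N$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\xi(n)=\pm\mu(n)^2$, with an arbitrary choice of signs.
\item $\xi$ is the indicator function of the primes.
\item $\xi$ is integer-valued, linearly recurrent, and not eventually periodic.
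\end{enumerate}
\end{corollary}

\begin{proof}
Cases (i) and (ii) are proved as Theorem \ref{thm:A}(i). In case (ii) we use that $[x,x+x^{3/5}]$ contains a prime for all large $x$ \cite{Huxley}.

In case (iii), let $m=\LC(\xi,I)$ and suppose that $I$ contains $D(m+1)$ integers. Then every block of $\xi$ of length $m+1$ occurs in $I$, so a nontrivial recurrence valid on $I$ is valid everywhere. A finitely valued sequence satisfying such a recurrence is eventually periodic, contrary to assumption. Hence $m\geq|I|/D-2$, and \eqref{eq:hyp} holds with the same $q$ as before.
\end{proof}

\begin{corollary}\label{cor:global}
Statement (1) of Theorem \ref{thm:C} holds in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\xi(n)=(-1)^{\lfloor f(n)\rfloor}$, where $f$ belongs to a Hardy field, has at most polynomial growth, and satisfies $|f(x)-P(x)|/\log x\to\infty$ for every $P\in\Q[x]$.
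\item $\xi(n)$ is the $n$-th digit, in an integer base $b\geq2$, of a real algebraic irrational number $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\xi$ has period $p$ on $[N,(1+\varepsilon)N]$ for arbitrarily large $N$.

In case (i), Boshernitzan's criterion \cite[Theorem 1.3]{Bos} states that a function as in (i) is uniformly distributed modulo $1$ along the integers. Applied to $f(px)/2$, it shows that $\xi(pn)$ has Ces\`aro mean zero. So $\xi(pn)$ cannot be constant for $N/p\leq n\leq(1+\varepsilon)N/p$ when $N$ is large.

In case (ii), we may take $N$ to be an integer after decreasing $\varepsilon$. Then $b^N(b^p-1)\alpha$ lies within $O(b^{-\varepsilon N})$ of an integer. Ridout's theorem \cite{Ridout} states that, for a real algebraic irrational $\beta$ and $\varepsilon'>0$, the number $b^N\beta$ lies within $b^{-\varepsilon'N}$ of an integer for only finitely many $N$. Taking $\beta=(b^p-1)\alpha$ gives a contradiction.
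\end{proof}

\section{Weighted exponential sums}\label{sec:weights}

Fix $B\geq1$ with $|\xi|\leq B$. For $N=\nu(r)$, define
\[
V(r)=N\log r-\psi(N),\qquad w_N(t)=\exp\big(\psi(N)+t\psi'(N)-\psi(N+t)\big).
\]
Then $e^{-\psi(n)}r^n=e^{V(r)}w_N(n-N)$ and $dV/d\log r=\nu(r)$. Taylor's formula and \eqref{eq:adm} give
\begin{align}
0<w_N(x)&\leq\exp\Big(-\frac{x^2}{2K(1+N+|x|)}\Big)&&(x\geq-N),\label{eq:w1}\\
|w_N(t)|^{\pm1}&\leq e^{K|t|^2/N}&&(|t|\leq N/2),\label{eq:w2}\\
|w_N(x+iy)|&\leq w_N(x)\,e^{Ky^2/N}&&(|x+iy|\leq N/2).\label{eq:w3}
\end{align}
For \eqref{eq:w3}, expand $\psi$ about $N+x$ and use that $\psi'$ is real on the real axis.

For an integer $n$, the weighted average that concerns us is, up to normalization,
\[
A_n(\theta)=\sum_{j\geq-n}w_n(j)\,\xi(n+j)\,e(j\theta).
\]
It is related to $F$ by
\begin{equation}\label{eq:AF}
|A_n(\theta)|=e^{-V(r)}|F(re(\theta))|\quad\text{when }\nu(r)=n.
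\end{equation}
By \eqref{eq:w1} the weights have total mass $O(\sqrt N)$. So for large $|z|$ and $n$,
\begin{equation}\label{eq:upper}
|F(z)|\leq\nu(|z|)\,e^{V(|z|)},\qquad|A_n(\theta)|\leq n.
\end{equation}

The shape of the weights $w_n$ changes with $n$. Our goal is to replace them by a fixed Gaussian, at an exponentially small cost. We write $\|\phi\|$ for the distance from $\phi$ to $\Z$.

\begin{lemma}\label{lem:contour}
Let $M\in\N$, $Y\geq1$, $\alpha>0$ and $0<a\leq1/2$. Let $h$ be holomorphic near the rectangle $\mathcal R=\{x+iy:|x|\leq M+\frac12,\ |y|\leq Y\}$, with $|h(x+iy)|\leq e^{-\alpha x^2+a|y|}$ on $\mathcal R$. If $\|\phi\|\geq a$, then
\[
\Big|\sum_{|j|\leq M}h(j)e(-j\phi)\Big|\leq8(M+Y+1)\max\big(e^{-\alpha M^2},e^{-5aY}\big).
\]
\end{lemma}

\begin{proof}
We may take $\phi\in[a,1-a]$. By the residue theorem, the sum equals
\[
\oint_{\partial\mathcal R}\frac{h(t)e(-t\phi)}{1-e(-t)}\,dt.
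\]
On $\partial\mathcal R$ we have $|1-e(-t)|\geq\frac12\max(1,e^{2\pi y})$, and $|e(-t\phi)|=e^{2\pi\phi y}$. So the integrand has modulus at most
\[
2e^{-\alpha x^2+a|y|-2\pi a|y|}\leq2e^{-\alpha x^2-5a|y|}.
\]
On the vertical sides $|x|\geq M$, and on the horizontal sides $|y|=Y$. The perimeter is at most $4(M+Y+1)$.
\end{proof}

\begin{theorem}[cf. {\cite[Section 3.2]{BR}}]\label{thm:gauss}
Let $n$ be a large integer. Let $q\geq4$ and $\Lambda\geq1$ be integers with $4Kq^2\Lambda\leq n$, and put
\[
M=2q\Lambda,\qquad g(t)=\exp\Big(-\frac{t^2}{2q^2\Lambda}\Big).
\]
Suppose that $|A_n(\theta)|\leq e^{-\Lambda}$ whenever $|\theta-\theta_0|\leq2/q$. Then, whenever $|\theta-\theta_0|\leq1/q$,
\begin{equation}\label{eq:gauss}
\Big|\sum_{|j|\leq M}g(j)\,\xi(n+j)\,e(j\theta)\Big|\leq3n^2e^{-\Lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Put $h=g/w_n$ and $H(\phi)=\sum_{|j|\leq M}h(j)e(-j\phi)$. By orthogonality, the sum in \eqref{eq:gauss} equals
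\begin{equation}\label{eq:conv}
\int_\T A_n(\theta+\phi)H(\phi)\,d\phi.
\end{equation}
Let $Y=q\Lambda$. Then $M\leq n/8$ and $Y\leq n/16$, so the rectangle $\mathcal R$ of Lemma \ref{lem:contour} lies in the disc $|t|\leq n/2$. Since $K/n\leq1/(4q^2\Lambda)$, inequality \eqref{eq:w2} shows that on $\mathcal R$
\[
|h(x+iy)|\leq\exp\Big(\frac{-x^2+3y^2}{4q^2\Lambda}\Big)\leq\exp\Big(-\frac{x^2}{4q^2\Lambda}+\frac{|y|}q\Big).
\]
In particular $|H|\leq2M+1\leq n$ everywhere. Lemma \ref{lem:contour} applies with $a=1/q$ and $\alpha=1/(4q^2\Lambda)$, for which $\alpha M^2=aY=\Lambda$. It gives $|H(\phi)|\leq2ne^{-\Lambda}$ when $\|\phi\|\geq1/q$.

In \eqref{eq:conv}, the range $\|\phi\|<1/q$ contributes at most $ne^{-\Lambda}$, by hypothesis. The remaining range contributes at most $2n^2e^{-\Lambda}$, by \eqref{eq:upper}.
\end{proof}

The same lemma shows that periodicity does make the averages small.

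\begin{lemma}\label{lem:periodic}
Let $p\in\N$ and $0<\varepsilon\leq1/4$. There is $c>0$ such that, if $n$ is large and $\xi$ has period $p$ on $[n-\varepsilon n,n+\varepsilon n]$, then $|A_n(\theta)|\leq e^{-cn}$ for all $\theta\in[\frac1{4p},\frac3{4p}]$.
\end{lemma}

\begin{proof}
Put $M=\lfloor\varepsilon n\rfloor$. By \eqref{eq:w1}, the terms of $A_n(\theta)$ with $|j|>M$ contribute $O(e^{-c'n})$ for some $c'>0$. For $|j|\leq M$ we can write $\xi(n+j)=\sum_{b=0}^{p-1}\gamma_be(bj/p)$ with $|\gamma_b|\leq B$. For each $b$ we have $\|\theta+b/p\|\geq a$, where $a=1/(4p)$. By \eqref{eq:w1} and \eqref{eq:w3}, Lemma \ref{lem:contour} applies to $h=w_n$ with $\alpha=1/(4Kn)$ and $Y=an/K$. It shows that each sum $\sum_{|j|\leq M}w_n(j)e(j(\theta+b/p))$ is exponentially small in $n$.
\end{proof}

\section{Preliminaries on zeros}\label{sec:prelim}

In this section we reduce the counting of zeros to a lower bound for the averages $A_n$. The argument is a standard one with subharmonic functions (compare \cite{BBS2}).

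\begin{definition}\label{def:regular}
Let $N$ be a large real number and let $q\geq4$ be an integer. The pair $(N,q)$ is \emph{regular} if, for every $\theta_0$, there are an integer $n$ and a real number $\theta$ with
\[
|n-N|\leq N/q,\qquad|\theta-\theta_0|\leq2/q,\qquad|A_n(\theta)|\geq e^{-N/q^2}.
\]
\end{definition}

\begin{proposition}\label{prop:zeros}
Let $r$ be large and put $N=\nu(r)$. Let $q\geq40K$ be an integer with $q^2\log N\leq N$. Suppose that $(\nu(t),q)$ is regular for every $t\in[r,2r]$. Then \eqref{eq:local} holds with $\delta=1/q$, and with an implied constant independent of $r$ and $q$.
\end{proposition}

\begin{proof}
We work in the variable $\zeta=\log z$, on the strip $|\Re\zeta-\log r|\leq2$. By \eqref{eq:nu}, $\nu(e^{\Re\zeta})$ is comparable to $N$ on this strip. Define
\[
U(\zeta)=V(e^{\Re\zeta})+2\log N-\log|F(e^\zeta)|.
\]
By \eqref{eq:upper}, $U\geq0$. In the sense of distributions,
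\begin{equation}\label{eq:lap}
\Delta U=\sigma-2\pi\mathfrak n.
\end{equation}
Here $\mathfrak n$ is the counting measure of the zeros of $F(e^\zeta)$, and $\sigma(\zeta)$ is the value of $d\nu/d\log r$ at $e^{\Re\zeta}$. By \eqref{eq:nu}, $0\leq\sigma\leq C_1N$ for a constant $C_1$.

\textbf{Claim:} If $\log r\leq\Re\zeta_0\leq\log2r$, then
\begin{equation}\label{eq:L1}
\int_{|\zeta-\zeta_0|\leq1/q}U=O(N/q^4).
\end{equation}

To see this, apply Definition \ref{def:regular} to $(\nu(e^{\Re\zeta_0}),q)$ with $\theta_0=\Im\zeta_0/2\pi$. With the resulting $n$ and $\theta$, put $\zeta_1=\psi'(n)+2\pi i\theta$. By \eqref{eq:nu}, $|\zeta_1-\zeta_0|\leq(2K+4\pi)/q\leq15K/q$. By \eqref{eq:AF},
\[
U(\zeta_1)\leq2\log N+O(N/q^2)=O(N/q^2).
\]
The disc of radius $16K/q$ about $\zeta_1$ lies in the strip and contains the disc in \eqref{eq:L1}. By \eqref{eq:lap}, the function $U(\zeta)-C_1N|\zeta-\zeta_1|^2/4$ is superharmonic. So the mean of $U$ over the larger disc is at most $U(\zeta_1)+O(N/q^2)=O(N/q^2)$. Since $U\geq0$, the claim follows.

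Let $\mathcal K$ be the rectangle in the $\zeta$-plane that corresponds to $r_1<|z|\leq r_2$ and the arc $J$. Then
\[
\mathfrak n(\mathcal K)=n_F(r_1,r_2;J),\qquad\frac1{2\pi}\int_{\mathcal K}\sigma=|J|\big(\nu(r_2)-\nu(r_1)\big).
\]
Let $\mathcal B$ be the closed $1/(2q)$-neighborhood of $\partial\mathcal K$. It is covered by $O(L)$ discs of radius $1/q$ centered on $\partial\mathcal K$, where $L=q(\log(r_2/r_1)+|J|)+1$.

By mollification, choose smooth functions $0\leq\varphi_-\leq1_{\mathcal K}\leq\varphi_+\leq1$ that agree with $1_{\mathcal K}$ outside $\mathcal B$ and satisfy $|\Delta\varphi_\pm|=O(q^2)$. By \eqref{eq:lap} and \eqref{eq:L1},
\[
\Big|\int\varphi_\pm\,d\mathfrak n-\frac1{2\pi}\int\varphi_\pm\sigma\Big|=\frac1{2\pi}\Big|\int U\Delta\varphi_\pm\Big|=O\Big(q^2\int_{\mathcal B}U\Big)=O\Big(\frac{LN}{q^2}\Big).
\]
Also $\int_{\mathcal B}\sigma=O(LN/q^2)$. Since $\mathfrak n(\mathcal K)$ lies between $\int\varphi_-\,d\mathfrak n$ and $\int\varphi_+\,d\mathfrak n$, we obtain \eqref{eq:local}.
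\end{proof}

\section{A local version of the theorem of P\'olya and Carlson}\label{sec:PC}

In this section $\xi$ is integer-valued. We show that a pair can fail to be regular only if $\xi$ satisfies a short recurrence.

\begin{theorem}\label{thm:PC}
Let $N$ be large and let $q\geq4$ be an integer with $64Kq^3\log N\leq N$. If $(N,q)$ is not regular, then
\[
\LC\Big(\xi,\Big[N-\frac N{4q},N+\frac N{4q}\Big]\Big)\leq32q^2\log N.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B} given Theorem \ref{thm:PC}]
Since $\LC(\xi,I)\leq|I|+1$, hypothesis \eqref{eq:hyp} implies $q^3\log N\leq2N/C^2$. Let $t\in[r,2r]$ and put $N'=\nu(t)$. By \eqref{eq:nu}, $N\leq N'\leq2^{2K}N$.

If $C$ is large enough, then $N'$ and $q$ satisfy the size conditions of Theorem \ref{thm:PC}. Moreover, $[N'-N'/(4q),N'+N'/(4q)]$ contains one of the intervals in \eqref{eq:hyp}, so the linear complexity of $\xi$ on it is at least $Cq^2\log N>32q^2\log N'$. By Theorem \ref{thm:PC}, $(N',q)$ is regular. Proposition \ref{prop:zeros} now gives \eqref{eq:local}.
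\end{proof}

The proof of Theorem \ref{thm:PC} rests on the following lemma, which turns an approximate relation into an exact one. It requires no bound on the coefficients $c_j$.

\begin{lemma}\label{lem:det}
Let $q,\Lambda\in\N$ and put $M=2q\Lambda$. Let $(c_j)_{|j|\leq M}$ be complex numbers with $c_0=1$ and $c_j=0$ for every other multiple $j$ of $q$. Let $I\subset[2M,\infty)$ be a bounded interval. Suppose that
\[
\Big|\sum_{|j|\leq M}c_j\,\xi(n+j)\Big|\leq\epsilon<\big(B\sqrt{4M+1}\big)^{-2q}
\]
for every integer $n$ within distance $M$ of $I$. Then there are real numbers $(P_k)_{|k|\leq2M}$, not all zero, such that
\begin{equation}\label{eq:rec}
\sum_{|k|\leq2M}P_k\,\xi(n+k)=0\quad\text{for all }n\in I\cap\Z.
\end{equation}
\end{lemma}

\begin{proof}
Consider the integer matrix $(\xi(n+k))$, with rows indexed by $n\in I\cap\Z$ and columns indexed by $|k|\leq2M$. We must show that its rank is less than $4M+1$. Suppose not, and choose $4M+1$ rows that form a nonsingular square matrix. Call its columns $v_k$.

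There are $4\Lambda+1$ multiples $k$ of $q$ with $|k|\leq M$. For each of them, replace $v_k$ by $\sum_{|j|\leq M}c_jv_{k+j}$. This adds to $v_k$ a combination of columns whose indices are not multiples of $q$, and those columns are left unchanged. So the determinant is unchanged.

The new columns have entries of modulus at most $\epsilon$, and the others have entries of modulus at most $B$. Since $4M+1\leq2q(4\Lambda+1)$, Hadamard's inequality bounds the modulus of the determinant by
\[
\big(B\sqrt{4M+1}\big)^{4M+1}\epsilon^{4\Lambda+1}\leq\Big(\big(B\sqrt{4M+1}\big)^{2q}\epsilon\Big)^{4\Lambda+1}<1.
\]
But the determinant is a nonzero integer, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PC}]
Put $\Lambda=\lfloor4q\log N\rfloor$ and $M=2q\Lambda$. The assumption on $q$ gives
\begin{equation}\label{eq:sizes}
\Lambda\leq\frac N{q^2},\qquad4Kq^2\Lambda\leq\frac N4,\qquad2M\leq\frac N{4q}.
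\end{equation}
Since $(N,q)$ is not regular, there is $\theta_0$ such that $|A_n(\theta)|\leq e^{-\Lambda}$ whenever $|n-N|\leq N/q$ and $|\theta-\theta_0|\leq2/q$.

For each such $n$, apply Theorem \ref{thm:gauss} and average the sum in \eqref{eq:gauss} over $|\theta-\theta_0|\leq1/(2q)$. For large $N$ this gives
\begin{equation}\label{eq:filter}
\Big|\sum_{|j|\leq M}c_j\,\xi(n+j)\Big|\leq3n^2e^{-\Lambda}\leq N^{3-4q},
\end{equation}
where
\[
c_0=1,\qquad c_j=g(j)\,e(j\theta_0)\,\frac{\sin(\pi j/q)}{\pi j/q}\quad(j\neq0).
\]
The $c_j$ vanish at the nonzero multiples of $q$. They also do not depend on $n$, which was the purpose of passing to Gaussian weights.

Let $I=[N-N/(2q),N+N/(2q)]$. By \eqref{eq:sizes}, inequality \eqref{eq:filter} holds for every integer $n$ within distance $M$ of $I$. For large $N$ we have $B\sqrt{4M+1}\leq N$, and $N^{3-4q}<N^{-2q}$. So Lemma \ref{lem:det} yields a relation \eqref{eq:rec}.

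Let $k_-$ and $k_+$ be the least and greatest $k$ with $P_k\neq0$. The relation can be solved for either extreme term. Hence the restriction of $\xi$ to the integers in $[\min I+k_-,\max I+k_+]$ extends to a solution on all of $\Z$. This solution is an exponential polynomial of order at most
\[
k_+-k_-\leq4M\leq32q^2\log N.
\]
By \eqref{eq:sizes}, the interval on which it agrees with $\xi$ contains $[N-N/(4q),N+N/(4q)]$.
\end{proof}

\section{A local version of the theorem of Szeg\H{o}}\label{sec:szego}

In this section $\xi$ takes values in a finite set $\mathcal A\subset\C$. We put $\xi(n)=0$ for $n<0$.

\begin{theorem}\label{thm:szego}
If statement (3) of Theorem \ref{thm:C} holds, then for each fixed $q\geq4$ the pair $(N,q)$ is regular for all large $N$.
\end{theorem}

\begin{proof}
Suppose that $(N_i,q)$ is not regular for a sequence $N_i\to\infty$, and put $I_i=[N_i-N_i/q,N_i+N_i/q]$. After passing to a subsequence, there is a fixed open arc $J$ such that $|A_n(\theta)|\leq e^{-N_i/q^2}$ for all $n\in I_i\cap\Z$ and $\theta\in J$.

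For a smooth function $u$ on $\T$, put $\tilde u(j)=\int u(\theta)e(j\theta)\,d\theta$. Then
\[
\int u(\theta)A_n(\theta)\,d\theta=\sum_{j\geq-n}\tilde u(j)\,w_n(j)\,\xi(n+j).
\]
The sequence $\tilde u$ is absolutely summable and $0<w_n\leq1$. By \eqref{eq:w2}, $w_n(j)\to1$ as $n\to\infty$ for each $j$. So if $u$ is supported in $J$, then
\begin{equation}\label{eq:gap}
\max_{n\in I_i\cap\Z}\Big|\sum_{j\in\Z}\tilde u(j)\,\xi(n+j)\Big|\longrightarrow0\quad\text{as }i\to\infty.
\end{equation}

Choose a smooth function $\chi$, supported in $J$ and equal to $1$ on a smaller open arc $J'$. The compact set $E=\{e(\theta):\theta\notin J'\}$ has connected complement and does not contain $0$. By Runge's theorem there is a polynomial $Q$ with $|z^{-1}-Q(z)|<1$ on $E$. Thus $\max_E|1-zQ(z)|<1$. For $k\in\N$, write
\[
u(\theta)=\big(1-e(\theta)Q(e(\theta))\big)^k=1+\sum_{j=1}^mP_je(j\theta).
\]
As $k\to\infty$, the function $u(1-\chi)$ tends to $0$ together with its first two derivatives.

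Let $d>0$ be a lower bound for the distance between distinct elements of $\mathcal A$. Fix $k$ so large that the Fourier coefficients of $u(1-\chi)$ have $\ell^1$ norm less than $d/(4B)$. Applying \eqref{eq:gap} to $u\chi$, we find that for large $i$
\[
\Big|\xi(n)+\sum_{j=1}^mP_j\,\xi(n-j)\Big|<\frac d2\quad\text{for all }n\in I_i\cap\Z.
\]
Consequently, for $n\in I_i\cap\Z$, the block $(\xi(n-m),\dots,\xi(n-1))$ determines $\xi(n)$.

Among the first $|\mathcal A|^m+1$ integers of $I_i$, two are preceded by the same block. By induction, $\xi$ is periodic from that point to the end of $I_i$, with period at most $|\mathcal A|^m$. So for large $i$, the sequence $\xi$ has period $p=(|\mathcal A|^m)!$ on $[N_i,(1+1/q)N_i]$. This contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The implication $(1)\Rightarrow(2)$ is trivial.

Assume (3), and fix an integer $q\geq40K$. By Theorem \ref{thm:szego} and Proposition \ref{prop:zeros}, estimate \eqref{eq:local} holds with $\delta=1/q$ for all large $r$. Summing over dyadic annuli as in Section \ref{sec:app}, we get
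\[
\limsup_{r\to\infty}\Big|\frac{n_F(r;J)}{\nu(r)}-|J|\Big|=O(1/q).
\]
Letting $q\to\infty$ proves (1).

Finally, assume (2). Recall that $dV/d\log r=\nu(r)$. By \eqref{eq:nu}, $V(r)=O(\nu(r))$ and $\log r=o(\nu(r))$. Jensen's formula therefore gives
\[
\int_\T\log|F(re(\theta))|\,d\theta=\int_0^r\frac{n_F(t;\T)}t\,dt+O(\log r)=V(r)+o(\nu(r)).
\]
By \eqref{eq:AF}, this means that
\begin{equation}\label{eq:jensen}
\int_\T\log|A_n(\theta)|\,d\theta=o(n).
\end{equation}
Suppose that (3) fails. Then there are $p\in\N$ and $0<\varepsilon\leq1/4$ such that $\xi$ has period $p$ on $[n-\varepsilon n,n+\varepsilon n]$ for infinitely many integers $n$. For these $n$, Lemma \ref{lem:periodic} and \eqref{eq:upper} bound the integral in \eqref{eq:jensen} from above by $\log n-cn/(2p)$. This contradicts \eqref{eq:jensen}, so (3) holds.
\end{proof}

\end{document}
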